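# The constant in the large gap asymptotics of the tacnode process, and the crossover under thinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yao and Zhang found the large gap asymptotics of the tacnode process up to an undetermined constant. We evaluate this constant for all values of the parameters. More precisely, we show that the gap probability equals a ratio $F_2(x_1)F_2(x_2)/F_2(\sigma)$ of Tracy–Widom distribution functions, up to an exponentially small relative error. We also prove a factorization that is uniform in the thinning parameter $\gamma\in[0,1]$. It has a crossover when $-\ln(1-\gamma)$ is of the order of the square root of the gap length. Both results extend to asymmetric gaps and to general multiplicative statistics.

## 1. Introduction and results

The tacnode process [AFM, DKZ, FV, Jo] is the determinantal point process that appears where two groups of non-intersecting paths touch. Its kernel $K_{\rm tac}$ depends on $r_1,r_2>0$ and $s_1,s_2,\tau\in\mathbb R$. We use the normalization of [YZ], recalled in the Appendix. Put

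$$D(s;\gamma)=\det(1-\gamma K_{\rm tac})_{L^2(-s,s)},\qquad F_2(x;\gamma)=\det(1-\gamma K_{\rm Ai})_{L^2(x,\infty)},$$

where $K_{\rm Ai}$ is the Airy kernel. Then $F_2(x)=F_2(x;1)$ is the GUE Tracy–Widom distribution. We set $F_2(+\infty)=1$.

### 1.1 Known results

Yao and Zhang [YZ] proved that, as $s\to\infty$,

$$\ln D(s;1)=-\frac{r_1^2+r_2^2}{12}s^3+\frac{r_1s_1+r_2s_2}{2}s^2-(s_1^2+s_2^2)s-\frac14\ln s+C+O(s^{-1}),\tag{1}$$

and left the constant $C$ undetermined. For fixed $\gamma=1-e^{-v}<1$ they proved

$$\begin{aligned}\ln D(s;\gamma)={}&-\frac{2v}{3\pi}(r_1+r_2)s^{3/2}+\frac{2v}{\pi}(s_1+s_2)s^{1/2}+\frac{v^2}{4\pi^2}\ln(64r_1r_2s^3)\\&+2\ln\Big[G\big(1+\tfrac{iv}{2\pi}\big)G\big(1-\tfrac{iv}{2\pi}\big)\Big]+O(s^{-1/2}),\end{aligned}\tag{2}$$

where $G$ is the Barnes function. Xu [Xu] extended (2) in 2026 to step weights on several nested symmetric intervals. The values of those weights are fixed and strictly positive, which excludes both $\gamma=1$ and $\gamma\to1$.

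For the symmetric tacnode, Bertola and Cafasso [BC] wrote the gap probability as a ratio of two Fredholm determinants. Girotti [Gi] proved that it degenerates to a product of two Airy gap probabilities when the parameters of the kernel tend to infinity and the endpoints follow the two edges. That regime differs from (1), where the kernel is fixed.

For the Airy kernel it is known [DIK, BBD] that, as $x\to-\infty$,

$$\ln F_2(x)=-\frac{|x|^3}{12}-\frac18\ln|x|+\frac{\ln2}{24}+\zeta'(-1)+\frac{3}{64|x|^3}+O(|x|^{-6}).\tag{3}$$

To my knowledge, neither the value of $C$ nor any result uniform as $\gamma\to1$ was previously known.

### 1.2 New results

Define

$$\kappa=(r_1^{-2}+r_2^{-2})^{1/3},\qquad \sigma=\frac2\kappa\Big(\frac{s_1}{r_1}+\frac{s_2}{r_2}-\frac{2\tau^2}{r_1^2+r_2^2}\Big),\qquad x_j=r_j^{2/3}\Big(\frac{2s_j}{r_j}-s\Big).$$

**Theorem 1.** Fix $r_1,r_2>0$ and $s_1,s_2,\tau\in\mathbb R$. For every $0<c<\frac{2\sqrt2}{3}\min(r_1,r_2)$,

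$$D(s;1)=\frac{F_2(x_1)F_2(x_2)}{F_2(\sigma)}\Big(1+O(e^{-cs^{3/2}})\Big),\qquad s\to\infty.\tag{4}$$

In particular, the constant in (1) is

$$\boxed{\,C=2\zeta'(-1)+\frac1{12}\ln\frac{2}{r_1r_2}+\frac23\Big(\frac{s_1^3}{r_1}+\frac{s_2^3}{r_2}\Big)-\ln F_2(\sigma)\,}$$

and the term $O(s^{-1})$ in (1) equals

$$\sum_{j=1}^2\Big[-\frac18\ln\Big(1-\frac{2s_j}{r_js}\Big)+\frac{3}{64|x_j|^3}\Big]+O(s^{-6}).$$

Formula (4) determines the expansion of $\ln D(s;1)$ to all orders in $1/s$ from that of $F_2$. It also shows that $\tau$ enters this expansion only through $C$.

**Theorem 2.** Fix $r_1,r_2,s_1,s_2,\tau$, and put $v=-\ln(1-\gamma)\in[0,\infty]$. As $s\to\infty$, uniformly for $\gamma\in[0,1]$,

$$D(s;\gamma)=\frac{F_2(x_1;\gamma)F_2(x_2;\gamma)}{F_2(\sigma)}\;F_2\Big(\sigma+\frac{r_1^{-1}+r_2^{-1}}{\pi\kappa}\,\frac{v}{\sqrt s}\Big)\,(1+o(1)).$$

This explains why $F_2(\sigma)$ appears in $C$ but not in (2). The ratio $D(s;\gamma)/(F_2(x_1;\gamma)F_2(x_2;\gamma))$ moves from $1$ to $1/F_2(\sigma)$ on the scale $v\asymp\sqrt s$. As a check, inserting the asymptotics of $F_2(x;\gamma)$ from [BB] for fixed $\gamma<1$ reproduces all terms of (2), with error $o(1)$.

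Both theorems are special cases of a result on the multiplicative statistics

$$D[w]=\det\big(1-(1-w)K_{\rm tac}\big).$$

This is the expectation of the product of $w$ over all points of the process. Put

$$\xi_1(x)=r_1^{2/3}\Big(\frac{2s_1}{r_1}-x\Big),\qquad \xi_2(x)=r_2^{2/3}\Big(\frac{2s_2}{r_2}+x\Big),\qquad K_j(x,y)=r_j^{2/3}K_{\rm Ai}(\xi_j(x),\xi_j(y)).$$

Fix $q\in(\frac12,1]$ and $\Lambda\ge1$. Let $a<0<b$ with $q\le b/|a|\le1/q$, and put $L=b-a$. Call a measurable function $w$ *admissible* if:

- $w$ equals a constant $\omega=e^{-v}\in[0,\Lambda]$ on $(a,b)$;
- $\Lambda^{-1}\le w\le\Lambda$ outside $(a,b)$;
- $w=1$ outside some bounded set.

Let $w_1$ equal $w$ on $[b,\infty)$ and $\omega$ elsewhere. Let $w_2$ equal $w$ on $(-\infty,a]$ and $\omega$ elsewhere. Define

$$\mathcal R[w]=\frac{F_2(\sigma)\,D[w]}{\det(1-(1-w_1)K_1)\,\det(1-(1-w_2)K_2)},\qquad c_*=\frac{2(2q-1)}{3(q+1)}\min(r_1,r_2).$$

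**Theorem 3.** Fix $r_1,r_2,q,\Lambda$. The following hold as $L\to\infty$, uniformly in $a,b$ and admissible $w$.

(i) Let $0<c<c_*$ and $\eta=(c_*-c)/8$. If $\omega=0$, then
$$\mathcal R[w]=1+O(e^{-cL^{3/2}}),$$
uniformly also for $s_1,s_2\ge-\eta L$ and $|\tau|\le\eta\sqrt L$.

(ii) For fixed $s_1,s_2,\tau$, uniformly for $\omega\in[0,\Lambda]$,
$$\mathcal R[w]=F_2\Big(\sigma+\frac{v}{\pi\kappa}\Big(\frac1{r_1\sqrt b}+\frac1{r_2\sqrt{|a|}}\Big)\Big)+o(1).$$

**Method.** We write $D[w]$ as a Gram determinant of two Airy subspaces (Section 2). A Hardy space inequality (Section 3) shows that a gap makes these subspaces almost orthogonal (Section 4). A constant weight on a long interval acts as a shift of the Airy edge (Section 5). No differential identity is integrated, so no integration constant arises.

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. We use standard properties of Fredholm determinants [Si], including

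$$|\det(1+P)-\det(1+Q)|\le\|P-Q\|_1\,e^{1+\|P\|_1+\|Q\|_1}.\tag{5}$$

## 2. A Gram determinant formula

The Airy transform $\mathcal U\phi(x)=\int\mathrm{Ai}(x+t)\phi(t)\,dt$ is unitary on $L^2(\mathbb R)$. Indeed, in terms of the Laplace transform $\hat\phi(z)=\int e^{-tz}\phi(t)\,dt$,

$$\mathcal U\phi(x)=\frac1{2\pi i}\int_{i\mathbb R}e^{z^3/3-xz}\hat\phi(z)\,dz.\tag{6}$$

Let $U$ be the restriction of $\mathcal U$ to $\mathcal H=L^2(0,\infty)$. For $\phi\in\mathcal H$, the function $U\phi$ is entire. The operators

$$U_j\phi(x)=r_j^{1/3}(U\phi)(\xi_j(x))$$

are isometries from $\mathcal H$ to $L^2(\mathbb R)$, and $U_jU_j^*=K_j$.

For bounded real $f$, put

$$B_\pm[f]=U_1^*\,fe^{\pm2\tau x}\,U_2:=U_1^*\big(1_{x>0}fe^{\pm2\tau x}U_2\big)+\big(1_{x<0}fe^{\pm2\tau x}U_1\big)^*U_2 .$$

The operators in parentheses are Hilbert–Schmidt, because Ai decays superexponentially at $+\infty$.

The next formula is a variant, for general parameters, of the ratio formula of Bertola and Cafasso [BC].

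**Proposition 4.** Let $w$ be real, bounded, and equal to $1$ outside a bounded set. Then

$$F_2(\sigma)\,D[w]=\det\begin{pmatrix}U_1^*wU_1&B_-[w]\\ B_+[w]^*&U_2^*wU_2\end{pmatrix},\tag{7}$$

and the block operator is a trace class perturbation of the identity on $\mathcal H\oplus\mathcal H$.

*Proof.* **Step 1: reduction of parameters.** For $\alpha>0$ and $h\in\mathbb R$, the kernel $\alpha K_{\rm tac}(\alpha x+h,\alpha y+h)$ is the tacnode kernel with parameters

$$r_j'=\alpha^{3/2}r_j,\quad s_1'=\alpha^{1/2}\big(s_1-\tfrac12r_1h\big),\quad s_2'=\alpha^{1/2}\big(s_2+\tfrac12r_2h\big),\quad\tau'=\alpha\tau.\tag{8}$$

This is proved in the Appendix. Under (8), $\sigma$ is unchanged and $\xi_j(x)$ becomes $\xi_j(\alpha x+h)$. If we also replace $w(x)$ by $w(\alpha x+h)$, the diagonal blocks in (7) are unchanged, and the off-diagonal blocks are multiplied by the reciprocal constants $e^{\pm2\tau h}$. So both sides of (7) are invariant. By choosing $\alpha$ and $h$, we may assume $r_2=1$ and $s_1=r_1^3s_2$.

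**Step 2: the Airy resolvent formula.** Put $\vartheta=2\tau/(r_1^2+r_2^2)$ and

$$f_j^\pm(y)=r_j^{2/3}e^{\mp r_j^2\vartheta y\pm r_j^4\vartheta^3/3}\mathrm{Ai}(r_j^{2/3}y),\qquad p^\pm_{j,x}(t)=\kappa^{1/2}f_j^\pm\big(r_j^{-2/3}\xi_j(x)+\kappa t\big).$$

Let $J$ be the operator on $\mathcal H$ with kernel $\mathrm{Ai}(t+t'+\sigma)$, so that $\det(1-J^2)=F_2(\sigma)>0$.

Delvaux [De, Proposition 2.3 and Theorem 2.4] identified $K_{\rm tac}$ with the kernel of Ferrari and Vető [FV]. For $r_2=1$ and $s_1=r_1^3s_2$, his result reads

$$e^{(r_1^2-r_2^2)\vartheta(x-y)/2}K_{\rm tac}(x,y)=\langle p^+_{1,x},p^-_{1,y}\rangle+\big\langle p^+_{2,x}-Jp^+_{1,x},\,(1-J^2)^{-1}(p^-_{2,y}-Jp^-_{1,y})\big\rangle.\tag{9}$$

The parameters $\lambda,C,\tau,\Sigma$ of [De] are our $r_1^4,\kappa,\vartheta,2s_2-\vartheta^2$. The Riemann–Hilbert matrix of [De] is ours times the scalar $e^{(r_1^2-r_2^2)\vartheta z/2}$. This accounts for the exponential on the left of (9), which does not affect $D[w]$.

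The right side of (9) equals $\langle\mathbf p_x^+,\Gamma^{-1}\mathbf p_y^-\rangle$, where

$$\mathbf p_x^\pm=(p^\pm_{1,x},p^\pm_{2,x}),\qquad \Gamma=\begin{pmatrix}1&J\\J&1\end{pmatrix},\qquad\det\Gamma=F_2(\sigma).$$

Let $I$ be a bounded interval containing the support of $1-w$. Let $P_\pm:\mathcal H\oplus\mathcal H\to L^2(I)$ be the Hilbert–Schmidt operators with kernels $\mathbf p^\pm_x(t)$. Then

$$F_2(\sigma)D[w]=\det\Gamma\cdot\det\big(1-(1-w)P_+\Gamma^{-1}P_-^*\big)=\det\big(\Gamma-P_-^*(1-w)P_+\big).\tag{10}$$

**Step 3: $\Gamma$ is a Gram matrix.** Recall that $\int_{\mathbb R}e^{zy}\mathrm{Ai}(y)\,dy=e^{z^3/3}$ for $\operatorname{Re}z>0$. Hence, for large $\operatorname{Re}z$,

$$\int_{\mathbb R}e^{zy}f_j^\pm(y)\,dy=\exp\Big(\frac{z^3}{3r_j^2}\mp\vartheta z^2+r_j^2\vartheta^2z\Big).$$

Multiplying these transforms gives

$$(f_1^\mp*f_2^\pm)(y)=\kappa^{-1}\mathrm{Ai}\Big(\frac{y-(r_1^2+r_2^2)\vartheta^2}{\kappa}\Big).$$

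At $y=2s_1/r_1+2s_2/r_2+\kappa(t+t')$ this says

$$\int_{\mathbb R}p^\mp_{1,x}(t)\,p^\pm_{2,x}(t')\,dx=\mathrm{Ai}(t+t'+\sigma).$$

So the last operator in (10) is $1+Q$, where the blocks of $Q$ have kernels

$$Q_{jk}(t,t')=\int_{\mathbb R}\big(w(x)-\delta_{jk}\big)\,p^-_{j,x}(t)\,p^+_{k,x}(t')\,dx.$$

By (10), these kernels are smooth on $[0,\infty)^2$. They and all their derivatives decay faster than any exponential.

**Step 4: conjugation.** We have

$$p^\pm_{1,x}(t)=e_1(t)^{\pm1}e^{\pm r_1^2\vartheta x}u_1(x,t),\qquad p^\pm_{2,x}(t)=e_2(t)^{\pm1}e^{\mp r_2^2\vartheta x}u_2(x,t).$$

Here $e_j(t)$ is the exponential of an affine function of $t$, and

$$u_j(x,t)=\kappa^{1/2}r_j^{2/3}\mathrm{Ai}\big(\xi_j(x)+\kappa r_j^{2/3}t\big)$$

is the kernel of $U_j$ composed with a unitary dilation of $\mathcal H$.

Replace $Q_{jk}(t,t')$ by $e_j(t)Q_{jk}(t,t')e_k(t')^{-1}$. The new kernel is still smooth and rapidly decaying, hence trace class, and it has the same Fredholm series. Undoing the dilations and using $(r_1^2+r_2^2)\vartheta=2\tau$ gives (7). ∎

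Put $A_\pm=B_\pm[1]$. The case $w\equiv1$ of (7) is

$$\det(1-A_+^*A_-)=F_2(\sigma).\tag{11}$$

## 3. A pointwise inequality

The following is an analogue of the Bernstein–Walsh inequality for the range of $U$.

**Lemma 5.** Let $\phi\in\mathcal H$ and $f=U\phi$. For all real $y>y_0$,

$$|f(y)|^2\le\frac{\exp\big(-\frac23(2y+y_0)\sqrt{y-y_0}\big)}{4\pi(y-y_0)}\int_{-\infty}^{y_0}|f(x)|^2dx.$$

*Proof.* Both sides are continuous in $\phi$, so we may assume that $\phi$ has bounded support. On $\operatorname{Re}z\ge0$ put

$$h(z)=z^{1/2}e^{\frac23z^3+y_0z}f(y_0+z^2).$$

We have $|\mathrm{Ai}(u)|\le\text{const}\cdot(1+|u|)^{-1/4}|e^{-\frac23u^{3/2}}|$ for $|\arg u|\le\pi$. For bounded $t$ and large $z$ in the right half-plane,

$$\tfrac23(z^2+y_0+t)^{3/2}=\tfrac23z^3+(y_0+t)z+O(1/z).$$

Hence $|h(z)|\le\text{const}\cdot\int_0^\infty e^{-t\operatorname{Re}z}|\phi(t)|\,dt$ for large $z$, so $h$ is bounded. On the imaginary axis,

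$$\int_{\mathbb R}|h(i\nu)|^2d\nu=\int_{\mathbb R}|\nu|\,|f(y_0-\nu^2)|^2d\nu=\int_{-\infty}^{y_0}|f(x)|^2dx.$$

A bounded analytic function with square integrable boundary values belongs to the Hardy space $H^2$. Cauchy's formula and the Cauchy–Schwarz inequality therefore give

$$|h(z)|^2\le\frac1{4\pi\operatorname{Re}z}\int_{\mathbb R}|h(i\nu)|^2d\nu .$$

Now take $z=\sqrt{y-y_0}$. ∎

After the substitution $y=\xi_j(x)$, the lemma reads

$$\begin{aligned}|U_2\phi(x)|^2&\le k_2(x)\int_{-\infty}^a|U_2\phi|^2&&(x>a),\\ |U_1\phi(x)|^2&\le k_1(x)\int_b^\infty|U_1\phi|^2&&(x<b),\end{aligned}\tag{12}$$

where

$$k_2(x)=\frac{e^{-\left(\frac23r_2(2x+a)+4s_2\right)\sqrt{x-a}}}{4\pi(x-a)},\qquad k_1(x)=\frac{e^{-\left(-\frac23r_1(2x+b)+4s_1\right)\sqrt{b-x}}}{4\pi(b-x)}.$$

Define

$$\varepsilon=\int_b^\infty e^{4|\tau x|}k_2(x)\,dx+\int_{-\infty}^ae^{4|\tau x|}k_1(x)\,dx.$$

Let $c$ and $\eta$ be as in Theorem 3(i), and assume $s_1,s_2\ge-\eta L$ and $|\tau|\le\eta\sqrt L$. For fixed $s_1,s_2,\tau$ this holds once $L$ is large.

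For $x\ge b$ put $y=x-a\ge L$. Since $|a|\le L/(1+q)\le y/(1+q)$,

$$2x+a=2y-3|a|\ge\frac{2q-1}{q+1}\,y .$$

Also $-4s_2\sqrt y\le4\eta y^{3/2}$ and $4|\tau x|\le4\eta y^{3/2}$. Hence $e^{4|\tau x|}k_2(x)\le e^{-cy^{3/2}}/(4\pi y)$. The integral of $k_1$ is treated in the same way, with $y=b-x$. Therefore

$$\varepsilon\le\frac1{2\pi}\int_L^\infty e^{-cy^{3/2}}\frac{dy}y\le\frac{e^{-cL^{3/2}}}{3\pi cL^{3/2}}.\tag{13}$$

## 4. Decoupling: proofs of Theorem 3(i) and Theorem 1

Let $w$ be admissible, with any $\omega\in[0,\Lambda]$, and put $T_j=U_j^*w_jU_j$.

The function $1-w_j$ is supported on a half-line on which $U_j$ is Hilbert–Schmidt. So $T_j-1$ is trace class, and

$$\det T_j=\det(1-(1-w_j)K_j).$$

The operator $T_j$ is nonnegative. It is injective, because $U_j\phi$ is entire and $w_j>0$ on a half-line. Hence $T_j$ is invertible. Put

$$W_j=U_jT_j^{-1/2},\qquad S_j=\omega T_j^{-1}.$$

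Since $w_j\ge\omega\Lambda^{-2}$ everywhere, $0\le S_j\le\Lambda^2$. Since $\int w_j|W_j\phi|^2=\|\phi\|^2$,

$$\|1_{[b,\infty)}W_1\|^2\le\Lambda,\qquad\|1_{(-\infty,a]}W_2\|^2\le\Lambda.\tag{14}$$

By (12) and (14), $|W_j\phi(x)|^2\le\Lambda k_j(x)\|\phi\|^2$ on the ranges of $x$ stated in (12). Integrating the squared norms of these evaluation functionals gives

$$\big\|1_{(-\infty,a]}e^{2|\tau x|}W_1\big\|_2^2\le\Lambda\varepsilon,\qquad\big\|1_{[b,\infty)}e^{2|\tau x|}W_2\big\|_2^2\le\Lambda\varepsilon.\tag{15}$$

Multiply the block operator in (7) on both sides by $T_1^{-1/2}\oplus T_2^{-1/2}$. This gives

$$\mathcal R[w]=\det\begin{pmatrix}1+E_1&X_-+Y_-\\ (X_++Y_+)^*&1+E_2\end{pmatrix},$$

where

$$E_1=W_1^*(w-\omega)1_{(-\infty,a]}W_1,\qquad E_2=W_2^*(w-\omega)1_{[b,\infty)}W_2,$$

$$X_\pm=S_1^{1/2}A_\pm S_2^{1/2},\qquad Y_\pm=T_1^{-1/2}B_\pm[w-\omega]\,T_2^{-1/2}.$$

The function $w-\omega$ vanishes on $(a,b)$, so

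$$Y_\pm=(1_{[b,\infty)}W_1)^*(w-\omega)\big(1_{[b,\infty)}e^{\pm2\tau x}W_2\big)+\big(1_{(-\infty,a]}e^{\pm2\tau x}W_1\big)^*(w-\omega)(1_{(-\infty,a]}W_2).$$

Since $|w-\omega|\le\Lambda$, the bounds (14) and (15) yield

$$\|E_j\|_1\le\Lambda^2\varepsilon,\qquad\|Y_\pm\|_2\le2\Lambda^2\sqrt\varepsilon.\tag{16}$$

For large $L$ we have $\Lambda^2\varepsilon\le\frac12$. Taking a Schur complement then gives

$$\mathcal R[w]=\det(1+E_1)\,\det\Big(1+E_2-(X_++Y_+)^*(1+E_1)^{-1}(X_-+Y_-)\Big).\tag{17}$$

**Proof of Theorem 3(i).** If $\omega=0$, then $X_\pm=0$. By (16), both operators in (17) differ from the identity by $O(\varepsilon)$ in trace norm, with constants depending only on $\Lambda$. By (5), $\mathcal R[w]=1+O(\varepsilon)$. Now apply (13). ∎

**Proof of Theorem 1.** Take $(a,b)=(-s,s)$, $q=\Lambda=1$ and $w=1-\gamma1_{(-s,s)}$. Since $\xi_1(s)=x_1$ and $\xi_2(-s)=x_2$,

$$\det(1-(1-w_j)K_j)=F_2(x_j;\gamma).\tag{18}$$

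Moreover $c_*L^{3/2}=\frac{2\sqrt2}3\min(r_1,r_2)s^{3/2}$. So Theorem 3(i) with $\gamma=1$ gives (4).

For large $s$,

$$-\frac{|x_j|^3}{12}=-\frac{r_j^2s^3}{12}+\frac{r_js_js^2}{2}-s_j^2s+\frac{2s_j^3}{3r_j},$$

$$-\frac18\ln|x_j|=-\frac18\ln s-\frac1{12}\ln r_j-\frac18\ln\Big(1-\frac{2s_j}{r_js}\Big).$$

Inserting these and (3) into (4) gives (1), with the stated constant and remainder. ∎

## 5. The crossover: proofs of Theorem 3(ii) and Theorem 2

Now fix $s_1,s_2,\tau$. Then $\|X_\pm\|_2\le\Lambda^2\|A_\pm\|_2$ is bounded. By (5), (16) and (17), uniformly in $\omega$,

$$\mathcal R[w]=\det(1-X_+^*X_-)+O(\sqrt\varepsilon)=\det(1-S_2A_+^*S_1A_-)+O(\sqrt\varepsilon).\tag{19}$$

It remains to find the limits of the $S_j$. Let $\Pi_\delta$ be multiplication by $1_{(\delta,\infty)}$ on $\mathcal H$, with $\Pi_\infty=0$.

**Lemma 6.** Consider a sequence of triples $(\ell,v,\rho)$ with

$$\ell\to\infty,\qquad-\ln\Lambda\le v<\infty,\qquad\frac{v}{\pi\sqrt\ell}\to\delta\in[0,\infty].$$

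Here $\rho$ is a function with $\rho=1$ on $(-\ell,\infty)$ and $\Lambda^{-1}e^v\le\rho\le\Lambda e^v$ on $(-\infty,-\ell]$. Then $S=(U^*\rho U)^{-1}$ converges strongly to $\Pi_\delta$.

*Proof.* Since $\rho\ge\Lambda^{-2}$, we have $\|S\|\le\Lambda^2$. The operator $V=\rho^{1/2}US^{1/2}$ is an isometry, and $SU^*=S^{1/2}V^*\rho^{-1/2}$. Thus

$$\|SU^*h\|\le\Lambda\|\rho^{-1/2}h\|\qquad\text{for all }h\in L^2(\mathbb R).\tag{20}$$

By density, it suffices to prove that $S\phi\to\phi$ for $\phi\in C_c^\infty(\delta,\infty)$, and that $S\psi\to0$ for $\psi\in C_c^\infty(0,\delta)$. The Laplace transforms of such functions are entire and decay rapidly in the strip $|\operatorname{Re}z|\le1$.

For fixed $d>0$ and $\Omega\to\infty$, we use the multiplier

$$m(z)=\exp\big(d\,z-d\,\Omega\arctan(z/\Omega)\big).$$

Its second factor is the Szegő function of a step weight, which also occurs in the global parametrices of [BB, YZ]. Note that $m\to1$ pointwise. We need three properties of the principal branch of the odd function $\arctan$:

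- $0<\operatorname{Re}\arctan u<\pi/2$ for $\operatorname{Re}u>0$.
- The boundary values of $\operatorname{Re}\arctan$ from the right are $0$ on $(-i,i)$ and $\pi/2$ on $\pm i(1,\infty)$.
- $|\arctan'u|\le|1-(\operatorname{Im}u)^2|^{-1}$.

**Step 1: $S\phi\to\phi$.** Choose $d>\delta$ with $\operatorname{supp}\phi\subset[d,\infty)$. Choose $0<\theta<\theta'<1$ with $\theta d>\delta$, and put $\Omega=\theta\sqrt\ell$ and $N=\theta'\sqrt\ell$.

In the right half-plane, $e^{dz}\hat\phi(z)$ is in $H^2$ and $e^{-dz}m(z+2)$ is bounded. By the Paley–Wiener theorem, $\hat\phi(z)m(z+2)$ is the Laplace transform of some $\phi_\ell\in\mathcal H$.

In the strip $|\operatorname{Re}z|\le1$, the properties above give

$$m(z+2)=O(1),\qquad\text{and}\qquad m(z+2)=O(e^{-\pi d\Omega/2})\ \text{ if }|\operatorname{Im}z|\ge N.$$

By Plancherel's theorem and dominated convergence, $\phi_\ell\to\phi$.

We estimate $U\phi_\ell(x)$ for $x\le-\ell$ using (6). Put $y=-x-N^2\ge(1-\theta'^2)\ell$. By Plancherel's theorem, the two rays $|\operatorname{Im}z|\ge N$ contribute a function of $L^2$ norm $O(e^{-\pi d\Omega/2})$.

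Replace the remaining segment $[-iN,iN]$ by the other three sides of the rectangle with vertices $\pm iN$ and $-1\pm iN$. For $z=-k+i\nu$ with $0\le k\le1$ and $|\nu|\le N$,

$$\operatorname{Re}(z^3/3-xz)=-k^3/3+k(\nu^2+x)\le-ky.$$

So the horizontal sides contribute $O(e^{-\pi d\Omega/2}/y)$, and the vertical side contributes $O(e^{-y})$. Since $\theta d>\delta$, we obtain

$$\|U\phi_\ell\|_{L^2(-\infty,-\ell)}=O(e^{-\pi d\theta\sqrt\ell/2})=o(e^{-v/2}).$$

Finally, $\phi_\ell-S\phi_\ell=SU^*(\rho-1)U\phi_\ell$. The function $\rho^{-1/2}(\rho-1)$ vanishes on $(-\ell,\infty)$ and is $O(e^{v/2})$ elsewhere. By (20), $\phi_\ell-S\phi_\ell\to0$. Hence $S\phi\to\phi$.

**Step 2: $S\psi\to0$.** Choose $0<d<\delta$ with $\operatorname{supp}\psi\subset(0,d]$. Choose $1<\theta'<\theta$ with $\theta d<\delta$, and again put $\Omega=\theta\sqrt\ell$ and $N=\theta'\sqrt\ell$.

In the left half-plane, $e^{dz}\hat\psi(z)$ is in $H^2$ and $e^{-dz}m(z-2)$ is bounded. So $\hat\psi(z)m(z-2)$ is the Laplace transform of some $\psi_\ell\in L^2(-\infty,0)$. Put $h=\mathcal U(\psi-\psi_\ell)$. Since $\mathcal U$ is unitary and $\psi_\ell\perp\mathcal H$, we have $U^*h=\psi$.

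In the strip $|\operatorname{Re}z|\le1$,

$$m(z-2)=O(e^{\pi d\Omega/2}),\qquad\text{and}\qquad m(z-2)=O(1)\ \text{ if }|\operatorname{Im}z|\le N.$$

Since $\theta d<\delta$, the first bound gives

$$\|h\|_{L^2(\mathbb R)}=O(e^{\pi d\theta\sqrt\ell/2})=o(e^{v/2}).\tag{21}$$

For $x>-\ell$, put $y=x+N^2\ge(\theta'^2-1)\ell$ and write

$$h(x)=\frac1{2\pi i}\int_{i\mathbb R}e^{z^3/3-xz}\hat\psi(z)\big(1-m(z-2)\big)dz.$$

The contribution of $[-iN,iN]$ tends to $0$ in $L^2$, by Plancherel's theorem and dominated convergence.

Replace each ray $\pm i[N,\infty)$ by the segment from $\pm iN$ to $1\pm iN$ together with the ray $1\pm i[N,\infty)$. For $z=k+i\nu$ with $0\le k\le1$ and $|\nu|\ge N$,

$$\operatorname{Re}(z^3/3-xz)=k^3/3-k(\nu^2+x)\le\tfrac13-ky.$$

So the segments contribute $O(1/y)$, and the new rays contribute $O(e^{\pi d\Omega/2-y})$. Both tend to $0$ in $L^2(-\ell,\infty)$. Thus $\|h\|_{L^2(-\ell,\infty)}\to0$.

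Together with (21), this gives $\|\rho^{-1/2}h\|\to0$. By (20), $S\psi=SU^*h\to0$. ∎

**Proof of Theorem 3(ii).** It suffices to show that every sequence of admissible data with $L\to\infty$ has a subsequence along which the claim holds. By part (i), we may assume $\omega>0$. Put

$$\ell_1=-\xi_1(b)\sim r_1^{2/3}b,\qquad\ell_2=-\xi_2(a)\sim r_2^{2/3}|a|.$$

Both tend to infinity. Pass to a subsequence along which $v/(\pi\sqrt{\ell_j})\to\delta_j\in[0,\infty]$ for $j=1,2$. The argument of $F_2$ in Theorem 3(ii) then tends to

$$\sigma'=\sigma+\kappa^{-1}\big(r_1^{-2/3}\delta_1+r_2^{-2/3}\delta_2\big).$$

So we must show that $\mathcal R[w]\to F_2(\sigma')$.

We have $S_j=(U^*\rho_jU)^{-1}$ with $\rho_j=e^v\,w_j\circ\xi_j^{-1}$. By Lemma 6, $S_j\to\Pi_{\delta_j}$ strongly. The $S_j$ are uniformly bounded, and the $A_\pm$ are fixed Hilbert–Schmidt operators. Hence $S_2A_+^*$ and $S_1A_-$ converge in Hilbert–Schmidt norm. By (19) and (5),

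$$\mathcal R[w]\to\det(1-\Pi_{\delta_2}A_+^*\Pi_{\delta_1}A_-\Pi_{\delta_2}).$$

If some $\delta_j$ is infinite, this limit is $1=F_2(\sigma')$.

Otherwise, identify $L^2(\delta_j,\infty)$ with $\mathcal H$ by translation. This replaces $\xi_j$ by $\xi_j+\delta_j$ in the definition of $U_j$. So $\Pi_{\delta_1}A_\pm\Pi_{\delta_2}$ becomes the operator $A_\pm$ for the parameters $s_j+\frac12r_j^{1/3}\delta_j$. The value of $\sigma$ for these parameters is $\sigma'$. By (11), the limit is $F_2(\sigma')$. ∎

**Proof of Theorem 2.** Apply Theorem 3(ii) to $w=1-\gamma1_{(-s,s)}$ and use (18). Since $v\ge0$, the main term is at least $F_2(\sigma)>0$. So the additive error $o(1)$ is also a relative error. ∎

## Appendix. The tacnode kernel and the proof of (8)

We recall the definition from [DKZ, DG, YZ]. Let $E_{jk}$ be the $4\times4$ matrix units, and let $0<\varphi<\pi/3$. The matrix $M(z)$ is bounded near $0$ and analytic off six rays, all oriented from left to right. On each ray, $M_-^{-1}M_+$ is constant:

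| Ray | Jump |
|---|---|
| $\mathbb R_+$ | $E_{13}-E_{31}+E_{22}+E_{44}$ |
| $\mathbb R_-$ | $E_{24}-E_{42}+E_{11}+E_{33}$ |
| $e^{\pm i\varphi}\mathbb R_+$ | $I+E_{31}\mp E_{21}\pm E_{34}$ |
| $e^{\pm i(\pi-\varphi)}\mathbb R_+$ | $I+E_{42}\mp E_{12}\pm E_{43}$ |

As $z\to\infty$,

$$M(z)=\big(I+O(z^{-1})\big)Z(z)\operatorname{diag}\big(e^{-\theta_1+\tau z},e^{-\theta_2-\tau z},e^{\theta_1+\tau z},e^{\theta_2-\tau z}\big),$$

where

$$\theta_1=\tfrac23r_1(-z)^{3/2}+2s_1(-z)^{1/2},\qquad\theta_2=\tfrac23r_2z^{3/2}+2s_2z^{1/2},$$

$$Z(z)=\tfrac1{\sqrt2}\operatorname{diag}\big((-z)^{-1/4},z^{-1/4},(-z)^{1/4},z^{1/4}\big)\,(I-iE_{13}-iE_{31}+iE_{24}+iE_{42}).$$

This problem has a unique solution [DKZ, DG, De]. Its restriction to each sector extends to an entire function. Let $\widehat M$ be the extension from the sector containing $i\mathbb R_+$. Then

$$K_{\rm tac}(x,y)=\frac{(0,0,1,1)\,\widehat M(y)^{-1}\widehat M(x)\,(1,1,0,0)^{\mathsf T}}{2\pi i(x-y)}.$$

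*Proof of (8).* The kernel is unchanged when $M$ is multiplied on the left by a constant invertible matrix. Up to such a factor, $M(\alpha z)$ solves the problem with parameters (8) for $h=0$. So it remains to treat translations, with $\alpha=1$.

Take the six entire functions obtained from $M(z+h)$, and restrict them to the original sectors with vertex $0$. The resulting function has the same jumps as $M$. For large $z$ it equals $M(z+h)$, except in strips along the four oblique rays, where it differs by a jump matrix or its inverse.

After conjugation by the diagonal exponential factor, these jump matrices are exponentially close to $I$. This is because $\operatorname{Re}\theta_1<0<\operatorname{Re}\theta_2$ along the two right rays, the reverse holds along the two left rays, and both real parts have order $|z|^{3/2}$. So the new function has the same asymptotic formula as $M(z+h)$.

We now put that formula in standard form. First, $Z(z+h)=(I+O(z^{-1}))Z(z)$. Second, the matrix $\operatorname{diag}(e^{\tau h},e^{-\tau h},e^{\tau h},e^{-\tau h})$ commutes with $Z$. Third, $\theta_j(z+h)$ equals the function $\theta_j(z)$ for the parameters (8), plus a remainder

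$$\epsilon_j=\text{const}\cdot z_j^{-1/2}+O(z^{-3/2}),\qquad z_1=-z,\quad z_2=z.$$

The matrix $Z\operatorname{diag}(e^{-\epsilon_1},e^{-\epsilon_2},e^{\epsilon_1},e^{\epsilon_2})Z^{-1}$ has diagonal entries $\cosh\epsilon_j$. Its other nonzero entries are constant multiples of $z_j^{-1/2}\sinh\epsilon_j$ above the diagonal and of $z_j^{1/2}\sinh\epsilon_j$ below it. So it equals a constant unipotent matrix plus $O(z^{-1})$.

Thus, up to a constant left factor, the new function solves the problem with parameters (8). Uniqueness finishes the proof. ∎
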